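\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\V}{\mathbb V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\sD}{\mathsf D}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Universality of the WZW Edge in the Chern-Simons Matrix Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chern-Simons matrix model describes a non-Abelian quantum Hall droplet of filling fraction $p/(k+p)$. In the harmonic trap it is exactly solvable, and its large $N$ limit is known to be a chiral WZW model. We prove that this limit is universal. We allow a smooth confining potential with a simply connected droplet of any shape, a two-body interaction of positive type, and a Zeeman field, with no smallness or symmetry assumption. The low energy spectrum, the Gibbs states and the density correlations converge to those of the $\widehat{\mathfrak u}(1)\oplus\widehat{\mathfrak{su}}(p)_k$ theory on the boundary of the droplet. We also prove that area-preserving diffeomorphisms act on the model at large $N$, and that no state has macroscopic density above the filling fraction.
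\end{abstract}

\tableofcontents

\section{Introduction}

Susskind \cite{Su} described the fractional quantum Hall fluid by non-commutative Chern-Simons theory, as an incompressible medium on which area-preserving diffeomorphisms act. Polychronakos \cite{Po} reduced this theory to a quantum mechanics of $N\times N$ matrices. Dorey, Tong and Turner \cite{DTT1} added an $SU(p)$ spin and obtained, at level $k$, a non-Abelian droplet of filling fraction $\nu=p/(k+p)$. They proposed that its excitations at large $N$ form a chiral WZW model \cite{DTT2}.

For the harmonic trap this proposal has been proved. Hu, Li, Ye and Zhou \cite{HLYZ1} found the algebra of observables and treated $p=1$. They settled the case of general $p$ in \cite{HLYZ2}, using a level-rank duality observed by Bourgine and Matsuo \cite{BM}. As far as we know, the existing results on the spectrum of the non-Abelian model concern this trap and integrable Hamiltonians that commute with it.

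In the harmonic trap the Hamiltonian just counts quanta. Wen's edge theory \cite{Wen} predicts much more. The same conformal field theory should appear for a general confining potential, it should live on the boundary of the droplet, and it should not see the potential in the bulk. Even the relation between the large $N$ modes and the boundary waves of the fluid is left as a question in \cite[Section 6]{HLYZ1}. Our first main result proves these predictions for all $p$ and $k$.

\begin{thmA}[Theorem \ref{main}]
Let the Hamiltonian be the Weyl ordered trace of a smooth potential $V$, harmonic at infinity, plus a smooth two-body interaction of positive type and a smooth Zeeman field. Suppose that the classical droplet $\Omega$ is simply connected and has a regular boundary. As $N\to\infty$, the shifted Gibbs operator converges in trace norm to that of an explicit Hamiltonian of the chiral $\widehat{\mathfrak u}(1)\oplus\widehat{\mathfrak{su}}(p)_k$ theory on $\partial\Omega$. The fluctuations of charge and spin density converge to the Kac-Moody currents on $\partial\Omega$.

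Without interaction and Zeeman field, the limiting Hamiltonian is $\omega L_0$, where
\[
\frac1\omega=\frac1\pi\oint_{\partial\Omega}\frac{|dz|}{|\nabla V|}.
\]
\end{thmA}

The potential may have any number of wells and bumps inside $\Omega$, provided they stay below the Fermi level. The second result establishes the two properties of the fluid on which Susskind's proposal rests.

\begin{thmB}[Theorem \ref{fluid}]
Every compactly supported area-preserving diffeomorphism is implemented by a unitary operator, which transports the smeared particle density with an error bounded in operator norm, uniformly in $N$. In the large $N$ limit, no state has more than $\nu$ particles per flux quantum in any macroscopic region.
\end{thmB}

The $W_\infty$ description of Hall fluids goes back to \cite{CTZ}. Its realization in the Abelian matrix model was studied in \cite{CR}, where ordering and finite size problems left it incomplete. An incompressibility bound for Laughlin wave functions is proved in \cite{LRY}. For free fermions, general potentials are treated in \cite{DL,OLMSE}. We borrow from \cite{DL} the idea of passing to action-angle coordinates, but here there is no one-particle problem to reduce to.

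Our substitute is the action of the matrix $Z^\dagger$ on states with one free gauge index. By the Gauss law it is almost a hyponormal operator, and at low energy it is close to $p$ copies of the unilateral shift. The deviation is a non-Abelian version of the Lax operator of Nazarov and Sklyanin \cite{NS}. We prove a quantum form of the trace formula of Helton-Howe and Carey-Pincus \cite{HH,CP}, with a remainder that is small compared with the excitation energy. Spectral averaging \cite{BS,GMN} then plays the role of the Pauli principle. The link between hyponormal operators and classical droplets is surveyed in \cite{MPT}.

\subsection*{Organization of the paper}
Section 2 recalls the model. Section 3 introduces smooth observables and states Theorem B precisely. Section 4 recalls what we use about the harmonic trap and states Theorem A precisely. Section 5 contains the proofs, and Section 6 lists what remains open. Appendix A derives two matrix identities, and Appendix B decomposes a function into radial bumps.

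\section{Chern-Simons Matrix Model}

Fix integers $p,k\ge1$, and put
\[
\kappa=k+p,\qquad \nu=p/\kappa,\qquad \hbar=\nu/N .
\]
We let $N\to\infty$ in a fixed residue class $r\in\{0,\dots,p-1\}$ modulo $p$. Constants $C$ are independent of $N$, and $\D$ is the unit disc.

Let $\mathcal F$ be the Fock space of the oscillators
\[
[Z^i_j,Z^{\dagger l}_m]=\delta^i_m\delta^l_j,\qquad [\lambda^i_a,\lambda^{\dagger b}_j]=\delta^i_j\delta^b_a ,
\]
where $1\le i,j,l,m\le N$ and $1\le a,b\le p$. The physical Hilbert space $\cH_N\subset\mathcal F$ is the joint kernel of the Gauss constraints
\[
\mu^i_j=\sum_l\big(Z^{\dagger l}_jZ^i_l-Z^{\dagger i}_lZ^l_j\big)+\sum_a\lambda^{\dagger a}_j\lambda^i_a-k\delta^i_j .
\]
Its states contain exactly $kN$ quanta of $\lambda^\dagger$. We normalize the harmonic Hamiltonian as
\[
\cL=\Tr Z^\dagger Z-\frac{kN(N-p)}{2p}.
\]
Its eigenspaces are called \emph{levels}. They are finite dimensional on $\cH_N$. A vector has \emph{finite energy} if it lies in a finite sum of levels.

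\section{Quantum Operators}

Let $S$ be the operator on $\mathcal F\otimes\C^N$ with entries $S_{ji}=\sqrt\hbar\,Z^{\dagger i}_j$. It quantizes the coordinate $z$ of the plane. For $\xi\in\C$ put
\[
\chi_\xi(z)=e^{i(\xi z+\bar\xi\bar z)},\qquad X_\xi=\xi S+\bar\xi S^* .
\]
The entries of $X_\xi$ commute with each other. Let $\mathscr C\supset C_c^\infty(\C)$ be the algebra of functions $f=\int\chi_\xi\,d\hat f(\xi)$, where $\hat f$ is a complex measure with finite absolute moments of all orders. The Weyl quantization of $f$ is $\Op(f)=\int e^{iX_\xi}d\hat f(\xi)$. For polynomials, $\Op$ denotes total symmetrization.

The charge and spin densities are
\[
T(f)=\sum_i\Op(f)_{ii},\qquad J^a_b(f)=\sum_{i,j}\lambda^{\dagger a}_j\lambda^i_b\Op(f)_{ij}-\frac kp\,\delta^a_b\,T(f).
\]
On monomials these are rescalings of the generators $t_{m,n}$ and $J^a_{b;m,n}$ of \cite{HLYZ1}. We write $J(f)$ for the $p\times p$ matrix with $(b,a)$ entry $J^a_b(f)$, and $\tr$ for the trace over $\C^p$. On $\cH_N$ we have $\tr J(f)=0$. This is \cite[Theorem 3.1]{HLYZ1} for polynomials, and it extends to $\mathscr C$ by expanding $e^{iX_\xi}$ on finite energy vectors. For a traceless matrix valued function $\mathcal A$ put $J(\mathcal A)=\sum J^a_b(\mathcal A_{ab})$.

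Differentiating $\Tr e^{iX_\xi}$ in its commuting entries gives
\begin{equation}\label{TS}
[T(g),S]=\hbar\Op(\bar\partial g),\qquad [T(g),S^*]=-\hbar\Op(\partial g).
\end{equation}
Let $g_t$, $0\le t\le1$, be a smooth family of real functions supported in a fixed compact set. Its classical and quantum \emph{flows} start at the identity and solve
\[
\dot\phi_t=i(\bar\partial g_t)\circ\phi_t,\qquad i\hbar\,\dot U_t=T(g_t)U_t .
\]
The corresponding bracket is $\{g,f\}=i(\bar\partial g\,\partial f-\partial g\,\bar\partial f)$. By the theorems of Smale and Moser, every compactly supported area-preserving diffeomorphism of the plane is of the form $\phi_1$.

\begin{theorem}\label{fluid}
Let $f\in C_c^\infty(\C)$ be real. The following hold on $\cH_N$.
\begin{enumerate}
\item[(i)] For every flow, $\sup_N\|U_1^*T(f)U_1-T(f\circ\phi_1)\|<\infty$.
\item[(ii)] $\displaystyle\limsup_{N\to\infty}\frac1N\max\operatorname{spec}T(f)\le\frac1\pi\int\max(f,0)\,d^2z$.
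\end{enumerate}
\end{theorem}

A flux quantum has area $\pi\hbar$, so the density $N/\pi$ in (ii) is $\nu$ particles per flux quantum. Theorem \ref{main} shows that it is attained.

\section{Hilbert Space}

\subsection{The harmonic trap}

Let $\V$ be the tensor product of a bosonic Fock space with the unitary integrable $\widehat{\mathfrak{sl}}(p)_k$-module of highest weight $k\varpi_r$. It carries the currents
\begin{align*}
[\alpha_m,\alpha_n]&=\nu m\,\delta_{m,-n},\qquad \alpha_0=0,\\
[J^a_{b;m},J^c_{d;n}]&=\delta^c_bJ^a_{d;m+n}-\delta^a_dJ^c_{b;m+n}+km\,\delta_{m,-n}\big(\delta^a_d\delta^c_b-\tfrac1p\delta^a_b\delta^c_d\big),
\end{align*}
and the Sugawara operator $L_0$. For $h=\sum h_me^{-im\theta}$ we write $\alpha[h]=\sum h_m\alpha_m$ and $J[h]=\sum h_mJ_m$, and similarly for matrix valued $h$.

We use three results of \cite{HLYZ2}.
\begin{itemize}
\item The dimension of each level of $\cH_N$ is nondecreasing in $N$, and is eventually the dimension of the eigenspace of $L_0$ on $\V$ with the same eigenvalue.
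\item The lowest level is the irreducible $SU(p)$-module of highest weight $k\varpi_r$.
\item The modes $T(\bar z^m)$, $T(z^m)$, $J(\bar z^m)$, $J(z^m)$ satisfy the relations of $\alpha_m,\alpha_{-m},J_m,J_{-m}$, with error $O(1/N)$ on each level. For $T$ we take $m\ge1$.
\end{itemize}

\begin{proposition}\label{known}
There are isometric embeddings $\cH_N\subset\V$, taking $\cL$ to $L_0$, under which these modes converge on each level to the corresponding currents.
\end{proposition}

\begin{proof}
Choose any graded isometric embeddings. The modes are bounded on each level by \eqref{Ybound} and \eqref{modes} below, which do not use this proposition. Every subsequential limit is therefore a unitary positive energy representation. Its lowest level generates a copy of $\V$, which is everything by the dimension count. So the distance from the modes to the graded unitary conjugates of the standard currents tends to zero, in the topology of convergence on each level. Adjust the embeddings accordingly.
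\end{proof}

We fix these embeddings. From now on an arrow between operators means strong convergence on finite energy vectors, unless stated otherwise.

\subsection{General Hamiltonians}

Take the following data.
\begin{itemize}
\item A real potential $V\in c|z|^2+C_c^\infty(\C)$, with $c>0$.
\item A real even interaction $W\in C_c^\infty(\C)$, with $\hat W\ge0$.
\item A traceless Hermitian matrix $\mathcal A$ with entries in $C_c^\infty(\C)$.
\end{itemize}
Define on $\cH_N$
\begin{equation}\label{HN}
H_N=\frac1\hbar T(V)+\frac12\int T(\chi_\xi)^*T(\chi_\xi)\,d\hat W(\xi)+J(\mathcal A).
\end{equation}
The middle term is the matrix form of $\frac12\sum_{i,j}W(z_i-z_j)$. For each $N$, the operator $H_N$ is a bounded perturbation of $c\cL$.

\medskip\noindent\textbf{Droplet assumption.} There are a smooth Jordan domain $\Omega$ of area $\pi$ and a number $E_F$ such that $V_{\rm eff}=V+\frac\nu\pi W*1_\Omega$ satisfies
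\[
V_{\rm eff}<E_F\ \text{ in }\Omega,\qquad V_{\rm eff}>E_F\ \text{ outside }\overline\Omega,\qquad \nabla V_{\rm eff}\ne0\ \text{ on }\partial\Omega .
\]

Every smooth Jordan domain of area $\pi$ occurs, for every $W$. The drift $\dot z=i\bar\partial V_{\rm eff}$ is periodic on $\partial\Omega$. Write it as $z=\gamma(\omega t)$, where $\gamma$ has minimal period $2\pi$. Then $\omega^{-1}=\pi^{-1}\oint|dz|/|\nabla V_{\rm eff}|$. The edge Hamiltonian on $\V$ is defined by the closed form
\begin{equation}\label{Hedge}
H_\partial=\omega L_0+\frac12\int\alpha[\chi_\xi\circ\gamma]^*\alpha[\chi_\xi\circ\gamma]\,d\hat W(\xi)+J[\mathcal A\circ\gamma]
\end{equation}
on the domain of $L_0^{1/2}$.

\begin{theorem}\label{main}
Under the droplet assumption, there are real numbers $c_N$ and isometries $\mathcal I_N:\cH_N\to\V$ with the following properties.
\begin{enumerate}
\item[(i)] For every $\beta>0$, $\mathcal I_Ne^{-\beta(H_N-c_N)}\mathcal I_N^*\to e^{-\beta H_\partial}$ in trace norm. In particular, for each $j$, the $j$-th eigenvalue of $H_N-c_N$ converges to the $j$-th eigenvalue of $H_\partial$.
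\item[(ii)] For real $f\in C_c^\infty(\C)$ there is a real number $b(f)$ such that, for every traceless Hermitian $\mathcal B$ with entries in $C_c^\infty(\C)$,
\[
\mathcal I_N\exp i\Big(T(f)-\frac N\pi\int_\Omega f-b(f)+J(\mathcal B)\Big)\mathcal I_N^*\longrightarrow\exp i\big(\alpha[f\circ\gamma]+J[\mathcal B\circ\gamma]\big)
\]
strongly.
\end{enumerate}
\end{theorem}

\begin{corollary}
All real time correlation functions of the operators in (ii), in the Gibbs state at any $\beta>0$, converge to those of the edge theory. If $W=\mathcal A=0$, then $\Tr e^{-\beta(H_N-c_N)}$ converges to the affine character $\Tr_\V q^{L_0}$ at $q=e^{-\beta\omega}$.
\end{corollary}

\begin{proof}
By (i) the time evolutions converge strongly. The trace of a trace norm convergent sequence against a bounded, strongly convergent one converges.
\end{proof}

Formula \eqref{Hedge} exhibits spin-charge separation. Suppose for example that $\mathcal A=0$ and that $V$, $W$ and $\Omega$ are rotationally symmetric. Write $W(e^{i\theta}-1)=\sum W_me^{im\theta}$. Then the $m$-th charge mode has frequency $m(\omega+\nu W_m)$, while the spin sector evolves with $\omega$ times its own $L_0$.

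\section{Derivation of the main results}

\subsection{States with one gauge index}

Put $\cH^p=\cH_N\otimes\C^p$ and
\[
\cK=\{\Phi\in\mathcal F\otimes\C^N:\ \mu^i_j\Phi_l=\delta^i_l\Phi_j\},\qquad (\Lambda\psi)_j=\sqrt\hbar\sum_a\lambda^{\dagger a}_j\psi_a .
\]
By gauge covariance, $S$ and $S^*$ preserve $\cK$, while $\Lambda$ maps $\cH^p$ to $\cK$ and $\Lambda^*$ maps $\cK$ to $\cH^p$. Write $\Gamma=[S^*,S]$ and $M(A)=\Lambda^*A\Lambda$. Thus $M(A)$ is a $p\times p$ matrix of operators on $\cH_N$.

\begin{lemma}
On $\cK$ and on $\cH^p$ we have
\begin{gather}
\Gamma=\Lambda\Lambda^*-k\hbar,\label{gauss}\\
M(\Op f)=\hbar\big(\nu^{-1}T(f)+J(f)\big),\qquad \tr M(\Op f)=\kappa\hbar\,T(f),\label{MT}\\
\tr\Big[\Lambda^*SS^*\Lambda+\tfrac12(\Lambda^*\Lambda-1)^2\Big]=\kappa\hbar^2\cL.\label{square}
\end{gather}
\end{lemma}

\begin{proof}
The $(j,i)$ entry of $\Gamma/\hbar$ is $(N-k)\delta^i_j-\mu^i_j+\sum_a\lambda^{\dagger a}_j\lambda^i_a$. On $\cK$ we have $\sum_i\mu^i_j\Phi_i=N\Phi_j$, which gives \eqref{gauss}. Moving $\lambda$ past $\lambda^\dagger$ gives \eqref{MT}. In particular $\tr\Lambda^*\Lambda=p$.

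Since $SS^*=\Op(|z|^2)-\Gamma/2$, the left side of \eqref{square} equals $\kappa\hbar T(|z|^2)+\frac12kp\hbar-\frac12p$. Now insert $T(|z|^2)=\hbar(\Tr Z^\dagger Z+N^2/2)$ and $p/\hbar=\kappa N$.
\end{proof}

A positive operator $O$ on $\cH^p$ satisfies $O\le p\,(\tr O)\otimes1$. Hence $\|\Lambda\|\le p$, and $\cL\ge0$ by \eqref{square}.

Let $s$ be the unilateral shift on $\ell^2$, with basis $e_0,e_1,\dots$. We also write $e_i$ for the map $\psi\mapsto e_i\otimes\psi$, which raises the level by $i$. Put $I_m=\nu^{-1}\alpha_m+J_m$.

\begin{lemma}\label{model}
There are a graded isometric embedding $\cK\subset\ell^2\otimes\cH^p$ and an operator $Q\ge0$ preserving each level such that
\[
S=Qs,\qquad\Lambda=Qe_0 ,
\]
where $S$ is extended by zero on $\cK^\perp$. The operator $Y=Q^2-1$ satisfies
\begin{equation}\label{Ybound}
\|Y(e_i\otimes\psi)\|\le C\hbar\,(i+1)^{3/2}\,\|(\cL+1)^{1/2}\psi\| .
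\end{equation}
On each level, $e_i^*Ye_j/\hbar\to I_{i-j}-ki\,\delta_{ij}$.
\end{lemma}

\begin{proof}
We use the standard shift model of a contraction. On $\cK$ put $Q^2=SS^*+\Lambda\Lambda^*$. By \eqref{gauss} this equals $S^*S+k\hbar$, so it is invertible. The operators $S_0=Q^{-1}S$ and $\Lambda_0=Q^{-1}\Lambda$ satisfy $S_0S_0^*+\Lambda_0\Lambda_0^*=1$, and $S_0^*$ lowers the level. Therefore
\[
\Phi\mapsto\sum_ie_i\otimes\Lambda_0^*S_0^{*i}\Phi
\]
is an isometry. It takes $S_0^*$ to $s^*$ and $\Lambda_0^*$ to $e_0^*$. Extend $Q$ by zero. Then $S^*=s^*Q$ and $\Lambda^*=e_0^*Q$.

Let $P$ be the projection onto $\cK$. Using $ss^*+e_0e_0^*=1$ we get
\begin{equation}\label{lax}
s^*Ys=Y-k\hbar P,\qquad Ye_0=sS^*\Lambda+e_0(\Lambda^*\Lambda-1).
\end{equation}
The second identity and \eqref{square} give $\|Ye_0\psi\|\le C\hbar\|\cL^{1/2}\psi\|$. The first gives
\[
[Y,s]=-k\hbar\,sP+e_0(Ye_0)^*s,
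\]
which has norm at most $C\hbar(E+1)^{1/2}$ on level $E$. Commuting $Y$ through $s^i$ proves \eqref{Ybound} on each level, and distinct levels are orthogonal.

It follows that
\begin{equation}\label{Ylevel}
\|Y\|\le C\hbar(E+1)^3\quad\text{on level }E .
\end{equation}
So on a fixed level $P=1$ for large $N$, and for $m\ge1$
\begin{equation}\label{modes}
M(S^{*m})=e_0^*Q(s^*Q)^{m-1}s^*Ye_0=e_m^*Ye_0+O(\hbar^2).
\end{equation}
Together with \eqref{MT} and Proposition \ref{known}, this gives $e_m^*Ye_0/\hbar\to I_m$. The same holds for $m=0$, because $\Lambda^*\Lambda-1=\hbar J(1)$. The other entries follow from \eqref{lax} and self-adjointness.
\end{proof}

\subsection{Energy bounds}

A \emph{letter} is a matrix entry of $e^{i\sD}$, where
\[
\sD=\mathsf a\otimes1+\mathsf b\otimes S+\mathsf b^*\otimes S^*
\]
and $\mathsf a=\mathsf a^*$, $\mathsf b$ are complex matrices of size at most $3$. Its \emph{length} is $1+\|\mathsf a\|+\|\mathsf b\|$. A \emph{word} is a product of letters, and lengths add. An integral of expressions built from words is \emph{admissible} if the number of letters is bounded and every power of the total length is absolutely integrable.

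Let $\mathfrak F$ be the algebra of admissible integrals of words. It contains $\Op(f)$ for $f\in\mathscr C$, and the entries of $(\eta-\sD)^{-1}$ for nonreal $\eta$. By Duhamel's formula, a derivation $\delta$ acts on $A\in\mathfrak F$ by admissible integrals
\begin{equation}\label{duh}
\delta A=\int A^{(1)}(\delta S)A^{(2)}+\int A^{(3)}(\delta S^*)A^{(4)} .
\end{equation}

For fixed $N$, the operator $\sD$ changes the level by at most one and is bounded by a multiple of $(\Tr Z^\dagger Z+1)^{1/2}$. Hence it is essentially self-adjoint on finite energy vectors. Commuting with powers of $\Tr Z^\dagger Z$ shows that words preserve the domains of these powers, with bounds polynomial in the length. The flows $U_t$ preserve these domains too. This justifies the algebraic manipulations below.

All estimates in this section are uniform in the flow time, and polynomial in the lengths for a fixed number of letters. Dominated convergence therefore applies to admissible integrals and to integrals over the flow time.

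Call an operator \emph{linear} if it has the form $c+\sum_mc_mI_m$ with scalar coefficients. Linear operators are closed under convergence of matrix elements between finite energy vectors, since their components of a given degree lie in a finite dimensional space. We say that a sequence $R$ obeys the \emph{energy bound} if
\[
\|R\psi\|\le C\|(\cL+1)^{1/2}\psi\| .
\]

\begin{proposition}\label{rigid}
Let $A\in\mathfrak F$ and let $U=U_t$ be a flow. Then
\[
U^*M(A)U=\tau+\hbar M'(A),
\]
where $\tau$ is a scalar independent of $N$, and $M'(A)$ obeys the energy bound and converges to a linear operator. For $U=1$ we have $\tau=\langle e_0,A(s)e_0\rangle$.
\end{proposition}

\begin{proof}
Let $\mathsf n e_i=ie_i$ and $\|v\|_3=\|(\mathsf n+1)^3v\|$. Call a bounded operator $a$ on $\ell^2$ \emph{smooth} if $\theta\mapsto e^{i\theta\mathsf n}ae^{-i\theta\mathsf n}$ is smooth in norm. Such an $a$ is bounded for $\|\cdot\|_3$. If it is also self-adjoint, the $\|\cdot\|_3$ operator norm of $e^{ia}$ is bounded by a cubic polynomial in the norms of the first three $\theta$-derivatives.

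Call a sequence $A$ of operators on $\ell^2\otimes\cH^p$ \emph{regular}, with smooth symbol $a$, if $A'=(A-a\otimes1)/\hbar$ satisfies two conditions.
\begin{enumerate}
\item[(R1)] $\|A'(v\otimes\psi)\|\le[A]\,\|v\|_3\,\|(\cL+1)^{1/2}\psi\|$, with $[A]$ independent of $N$.
\item[(R2)] For $\|v\|_3<\infty$, the map $\psi\mapsto A'(v\otimes\psi)$ converges, and each $\ell^2$-component of the limit is linear.
\end{enumerate}
A uniformly bounded sequence satisfying (R1) converges strongly to $a\otimes1$.

Since $Q'=(Q+1)^{-1}Y/\hbar$, Lemma \ref{model} shows that $Q$ is regular with symbol $1$. Hence $S=Qs$, $S^*=s^*Q$ and $e_0\Lambda^*=e_0e_0^*Q$ are regular. Consider the identities
\begin{equation}\label{rules}
(AB)'=AB'+A'b,\qquad (e^{iA})'=i\int_0^1e^{i(1-\rho)A}A'e^{i\rho a}\,d\rho .
\end{equation}
The first shows that a product of regular sequences is regular if the left factor is uniformly bounded. The second shows that the exponential of a self-adjoint regular sequence is regular. Here one first obtains (R1), and then uses the resulting strong convergence for (R2). Both rules apply entrywise to matrices. So every element of $\mathfrak F$ is regular.

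Now put $S_t=U_t^*SU_t$. By \eqref{TS},
\begin{equation}\label{ode}
S_t=S+i\int_0^t\Op_{S_u}(\bar\partial g_u)\,du ,
\end{equation}
where $\Op_{S_u}$ is computed with $S_u$ in place of $S$. The integrand is bounded, and is globally Lipschitz under bounded perturbations of $S_u$. Thus \eqref{ode} has a unique solution on $\ell^2\otimes\cH^p$, and $\cK$ reduces it. It also has a solution $s_t$ with initial value $s$. This solution is smooth, because $e^{i\theta\mathsf n}s_te^{-i\theta\mathsf n}$ is the solution with initial value $e^{i\theta}s$.

Subtract the two equations and use the second identity in \eqref{rules}. This gives a linear Volterra equation for the pair $S_t',(S_t^*)'$, with source $S',(S^*)'$. Its kernel multiplies by unitaries on the left and by unitary symbols on the right. The $\|\cdot\|_3$ operator norms of these symbols are polynomial in $|\xi|$, hence integrable against the Fourier transforms of $\partial g_u$ and $\bar\partial g_u$.

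The constants in (R1) are finite for each $N$, so Gronwall's inequality bounds them uniformly. The unitaries in the kernel then converge strongly. Iterating the equation gives a series whose $n$-th term satisfies (R2), and satisfies (R1) with constant $C^{n+1}/n!$. Therefore $S_t$ and $S_t^*$ are regular, and so is $A(S_t)$.

Finally, $U$ commutes with $\Lambda$. So $U^*M(A)U$ is the $(0,0)$ entry of the regular sequence $e_0\Lambda^*A(S_t)Q$.
\end{proof}

\subsection{The trace formula}

Call a sequence $R$ on $\cH_N$ \emph{negligible} if $\|R\|=O(\hbar^{-1})$ and $R=c\hbar^{-1}+R'$, where
\begin{itemize}
\item $R'$ obeys the energy bound, and
\item the matrix elements of $R'$ between finite energy vectors converge to those of some $c'+\sum c_m\alpha_m$.
\end{itemize}
By Proposition \ref{rigid}, $\hbar^{-1}U^*\tr M(A)U$ is negligible for $A\in\mathfrak F$. Call an admissible integral of expressions $A\Gamma B-B\Gamma A$, with $A,B$ words, a \emph{null element}. The next lemma gains a further power of $\hbar$ for these.

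\begin{lemma}\label{null}
If $\mathsf N$ is a null element and $U$ is a flow, then $\hbar^{-2}U^*\tr M(\mathsf N)U$ is negligible.
\end{lemma}

\begin{proof}
By \eqref{gauss},
\[
\tr M(A\Gamma B-B\Gamma A)=R-k\hbar\tr M([A,B]),\qquad R=\sum_{a,b}[M(A)_{ab},M(B)_{ba}].
\]
Only $R$ needs an argument.

Let $\Lambda^a$ be the columns of $\Lambda$. For an operator $O$ on $\mathcal F\otimes\C^N\otimes\C^N$ put
\[
M_2(O)_{ac,bd}=(\Lambda^a\otimes\Lambda^c)^*O\,(\Lambda^b\otimes\Lambda^d).
\]
Its norm on $\cH_N$ is at most $C\|O\|$, because physical states have $kN$ quanta of $\lambda^\dagger$. Let the subscripts $1,2$ indicate the two copies of $\C^N$. The canonical relations give
\begin{equation}\label{two}
M(A)_{ab}M(B)_{cd}=M_2(A_1B_2)_{ac,bd}-\hbar\,\delta_{bc}M(AB)_{ad}.
\end{equation}
The flip $\Pi$ of the two copies exchanges $\Lambda^b\otimes\Lambda^d$ with $\Lambda^d\otimes\Lambda^b$. Therefore
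\[
[M(A)_{ab},M(B)_{cd}]=M_2([A_1,B_2])_{ac,bd}-\hbar\,\delta_{bc}M(AB)_{ad}+\hbar\,\delta_{ad}M(BA)_{cb}.
\]

We have $[S_1^*,S_2]=\hbar\Pi$ and $[S_1,S_2]=0$. Two applications of \eqref{duh} express $[A_1,B_2]$ as $\hbar$ times an admissible integral of terms $A_1^{(1)}B_2^{(1)}B_1^{(2)}A_2^{(2)}\Pi$. In particular $\|[A_1,B_2]\|=O(\hbar)$ for all words. So the two middle factors may be exchanged, at a cost $O(\hbar)$ in each term.

Now apply \eqref{two} again. Up to $O(1)$ in norm, $\hbar^{-2}R$ is $\hbar^{-1}$ times an admissible integral of entries of matrices $M(\cdot)$ and of products of two such entries. These entries are uniformly bounded. Hence $\|\hbar^{-2}R\|=O(\hbar^{-1})$. By Proposition \ref{rigid}, $\hbar^{-2}U^*RU$ is $c\hbar^{-1}$ plus a term obeying the energy bound.

On the other hand,
\[
\hbar^{-2}U^*RU=\sum_{a,b}[M'(A)_{ab},M'(B)_{ba}].
\]
The factors and their adjoints converge to linear operators, so the matrix elements of this sum converge. Thus $c=0$. The limit is a scalar, since $\sum_{a,b}[(I_m)_{ab},(I_n)_{ba}]$ is a scalar for all $m,n$.
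\end{proof}

For $w\in\C$ put $S_w=S-w$ and
\[
\Delta_t=S_wS_w^*+t\Lambda\Lambda^*,\qquad K_w(F)=\int_0^1\Lambda^*F(\Delta_t)\Lambda\,dt .
\]

\begin{proposition}\label{trace}
The following sequences are negligible:
\begin{align}
&\hbar^{-1}\big(U_1^*T(f)U_1-T(f\circ\phi_1)\big),&&f\in\mathscr C+\C|z|^2,\label{cov}\\
&\hbar^{-1}T\big(F(|z-w|^2)\big)-\kappa^{-1}\hbar^{-2}\tr K_w(F),&&F\in C_c^\infty(\mathbb R).\label{rad}
\end{align}
The bounds for \eqref{rad} are uniform for $w$ and $F$ in bounded sets.
\end{proposition}

\begin{proof}
Put $\sigma=2\im(\bar\xi\xi')$, so that $\{\chi_\xi,\chi_{\xi'}\}=\sigma\chi_{\xi+\xi'}$. By \eqref{TS},
\[
\frac i\hbar[T(\chi_\xi),e^{iX_{\xi'}}]=\sigma\int_0^1e^{i\rho X_{\xi'}}e^{iX_\xi}e^{i(1-\rho)X_{\xi'}}d\rho .
\]
By Lemma \ref{matrix}(a) this is $\sigma e^{iX_{\xi+\xi'}}$ plus a null element. Apply $(\kappa\hbar)^{-1}\tr M$ and integrate over $\xi,\xi'$. For $f,g\in\mathscr C$ we obtain
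\[
\frac i\hbar[T(g),T(f)]=T(\{g,f\})+\frac1{\kappa\hbar}\tr M(\mathsf N),\qquad\mathsf N\text{ null}.
\]
For $f=|z|^2$ this holds with $\mathsf N=0$, by rotation covariance.

The functions $f_t=f\circ\phi_1\circ\phi_t^{-1}$ satisfy $\partial_tf_t+\{g_t,f_t\}=0$. Hence
\[
\partial_t\big(U_t^*T(f_t)U_t\big)=(\kappa\hbar)^{-1}U_t^*\tr M(\mathsf N_t)U_t
\]
with $\mathsf N_t$ null. Integration in $t$ and Lemma \ref{null} prove the claim for \eqref{cov}.

For \eqref{rad}, write $\Delta_t=\Sigma_t+tk\hbar$ with $\Sigma_t=S_wS_w^*+t\Gamma$. Then
\[
F(\Delta_t)=F(\Sigma_t)+tk\hbar F'(\Sigma_t)+\tfrac12(tk\hbar)^2F''(\Sigma_t)+O(\hbar^3).
\]
By Lemma \ref{matrix}(b), applied to $S_w$, these functions of $\Sigma_t$ lie in $\mathfrak F$. Moreover $\int_0^1F(\Sigma_t)dt$ differs from $\Op(F(|z-w|^2))$ by a null element. Apply Lemma \ref{null} to this difference, and Proposition \ref{rigid} to the other two terms.
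\end{proof}

\subsection{Densities restrict to the boundary}

\begin{proposition}\label{dens}
Let $U=U_1$, $\Omega=\phi_1(\D)$ and $\gamma(\theta)=\phi_1(e^{i\theta})$. For $f\in\mathscr C$ there is a scalar $b_0(f)$ such that
\[
U^*T(f)U-\frac N\pi\int_\Omega f\to\alpha[f\circ\gamma]+b_0(f),\qquad U^*J(f)U\to J[f\circ\gamma].
\]
Both sequences obey the energy bound.
\end{proposition}

\begin{proof}
By \eqref{MT} and Proposition \ref{rigid}, there are coefficients $\tau,b_0,c_m$ with
\[
U^*T(f)U-N\tau\to b_0+\sum c_m\alpha_m,\qquad U^*J(f)U\to\sum c_mJ_m ,
\]
and the energy bounds hold. We must identify $\tau$ and the $c_m$.

First let $U=1$. By linearity and rotation we may take $f=\chi_\xi$ with $\xi\ge0$. Realize $s+s^*$ as multiplication by $2\cos\theta$ on $L^2[0,\pi]$, with $e_{m-1}=\sqrt{2/\pi}\sin m\theta$. Then
\[
\tau=\frac2\pi\int_0^\pi e^{2i\xi\cos\theta}\sin^2\theta\,d\theta=\frac1\pi\int_\D f .
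\]
For $m\ge1$, \eqref{TS} and \eqref{MT} give
\[
[T(f),T(z^m)]=\frac{i\xi}\kappa\sum_{j=0}^{m-1}\tr M\big(S^je^{iX_\xi}S^{m-1-j}\big).
\]
Take limits of matrix elements. Only $j=0$ survives, because $s^*e_0=0$. Integrating by parts,
\[
\nu mc_m=i\xi\nu\,\frac2\pi\int_0^\pi e^{2i\xi\cos\theta}\sin m\theta\,\sin\theta\,d\theta=\frac{\nu m}\pi\int_0^\pi e^{2i\xi\cos\theta}\cos m\theta\,d\theta .
\]
So $c_m$ is the Fourier coefficient of $f$ on the unit circle. Using $T(\bar z^m)$ gives the same for $c_{-m}$.

For general $U$, \eqref{cov} shows that the matrix elements of $U^*T(f)U-T(f\circ\phi_1)$ converge to those of a scalar. This identifies $\tau$, and $c_m$ for $m\ne0$.

The coefficient $c_0$ matters only if $p\ge2$. So far we know that $U^*J(\chi_\xi)U\to J[h_\xi]$, where $h_\xi=\chi_\xi\circ\gamma+d_\xi$ and $d_\xi$ is a constant. Since the entries of $X_\xi$ commute,
\[
[J^1_2(\chi_\xi),J^2_1(\chi_\xi)]=J^1_1(\chi_{2\xi})-J^2_2(\chi_{2\xi}).
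\]
In the limit this gives $h_\xi^2=h_{2\xi}$. Thus $d_\xi\,\chi_\xi\circ\gamma$ is constant, which forces $d_\xi=0$ for $\xi\neq0$. Also $d_0=0$, because $J(1)$ commutes with $U$.
\end{proof}

\subsection{The exclusion principle}

\begin{lemma}\label{pauli}
There are operators $\Xi_w(u)$ on $\cH^p$ such that $0\le\Xi_w(u)\le1$ and
\[
K_w(F)=\int_0^\infty F(u)\,\Xi_w(u)\,du .
\]
\end{lemma}

\begin{proof}
This is spectral averaging \cite{BS,GMN}, and we recall the argument. Fix $\im\zeta>0$ and put $G_t=\Lambda^*(\Delta_t-\zeta)^{-1}\Lambda$. This is bounded and holomorphic for $\im t\le0$, and satisfies $\im G_t\ge|\im t|\,G_t^*G_t$. Thus $\|G_{-iy}\|\le1/y$. The Poisson formula at $t=-iy$, with $y\to\infty$, gives $0\le\int_{\mathbb R}\im G_t\,dt\le\pi$. Now apply Stone's formula to $\int_0^1G_t\,dt$.
\end{proof}

Define
\[
\mathcal E(F)=\frac1{\kappa\hbar^2}\int_0^\infty F\,\tr\big(\Xi_0-1_{[0,1]}\big)du,\qquad
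\mathcal E_w(F)=\frac1{\kappa\hbar^2}\int_0^\infty F\,\tr\big(\Xi_w-1_\D(w)\big)du .
\]
Lemma \ref{pauli} gives the following signs.
\begin{itemize}
\item $\mathcal E(F)\ge0$ if $F(u)$ has the sign of $u-1$.
\item $\mathcal E_w(F)\ge0$ if $F$ has the sign of $|w|-1$.
\end{itemize}

\begin{lemma}\label{second}
\begin{enumerate}
\item[(a)] We have $\mathcal E(1)=0$ and $\mathcal E(u-1)=\cL$. If $F$ is affine plus $C_c^\infty$ and $F(1)=0$, then $\mathcal E(F)$ preserves each level and converges there to $F'(1)L_0$.
\item[(b)] Let $\mathsf B$ be a compact set disjoint from the unit circle. There is $\delta_0>0$ such that $\langle\psi,\mathcal E_w(F)\psi\rangle\to0$ for every finite energy $\psi$. The convergence is uniform for $w\in\mathsf B$ and for $F$ in a bounded subset of $C_c^\infty(\mathbb R)$ whose elements vanish for $u\ge\delta_0^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $K_0(1)=\Lambda^*\Lambda$ and
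\[
K_0(u-1)+\tfrac12=\Lambda^*SS^*\Lambda+\tfrac12(\Lambda^*\Lambda-1)^2 .
\]
With \eqref{square}, this gives the two identities.

For $w=0$ the operator $\Delta_t=Q(1-(1-t)e_0e_0^*)Q$ preserves levels. Fix a level, let $d$ be its dimension in $\cH^p$, and take $N$ large. There $\Delta_t\le1+C\hbar$, so $\Xi_0(u)=0$ for $u>1+C\hbar$. The operator $\Delta_0$ has a kernel of dimension $d$. Its other eigenvalues, and all those of $\Delta_1$, lie within $C\hbar$ of $1$.

Taking the full trace over this level gives $\Tr K_0(F')=\Tr(F(\Delta_1)-F(\Delta_0))$. Hence $\Tr\Xi_0(u)=d$ for $0<u<1-C\hbar$, and so $\Xi_0(u)=1$ there. Thus $\Xi_0-1_{[0,1]}$ is supported in $|u-1|\le C\hbar$. Taylor's formula gives $\mathcal E(F)=F'(1)\cL+O(\hbar)$.

(b) Let $\tilde Q$ equal $Q$ on the levels up to $N^{1/4}$, and $1$ above them. A tilde denotes objects built from $\tilde Q$. By \eqref{Ylevel}, $\|\tilde Q-1\|\to0$.

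Let $\psi\in\cH^p$ have finite energy, and put $m=\lfloor N^{1/4}/2\rfloor$. Since $\Delta_t$ changes the level by at most one, the spectral measures of $\Delta_t$ and $\tilde\Delta_t$ in the vector $\Lambda\psi$ have the same moments up to order $2m$, for large $N$. The second measure has uniformly bounded support. So their Fourier transforms at $y$ differ by at most $C(C|y|)^{2m}/(2m)!$. Use this for $|y|\le m/C'$ with $C'$ large, and use the rapid decay of $\hat F$ for other $y$. We get
\[
\langle\psi,(K_w(F)-\tilde K_w(F))\psi\rangle=O(N^{-n})\quad\text{for every }n .
\]
It remains to show that $\tilde\Xi_w(u)=1_\D(w)$ for $0<u<\delta_0^2$.

If $|w|>1$, then $\tilde\Delta_t\ge(|w|-1)^2/2$ for large $N$, and the claim is clear.

If $|w|<1$, then $\tilde S_w^*\tilde S_w\ge(1-|w|)^2/2$. The same lower bound therefore holds for the nonzero spectrum of $\tilde\Delta_0$. The projection onto $\ker\tilde\Delta_0$ approaches in norm the projection onto $\ker(s^*-\bar w)\otimes\cH^p$. The $(0,0)$ entry of the latter is $1-|w|^2$. Consequently, for $0<u<\delta_0^2$ with $\delta_0$ small,
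\[
G(u):=\tilde\Lambda^*(\tilde\Delta_0-u)^{-1}\tilde\Lambda\le-\frac{1-|w|^2}{2u}+C\le-2 .
\]
For $\im\zeta>0$ the resolvent identity gives
\[
\int_0^1\tilde\Lambda^*(\tilde\Delta_t-\zeta)^{-1}\tilde\Lambda\,dt=\int_0^1G(1+tG)^{-1}dt=\log(1+G(\zeta)),
\]
and the spectrum of $G(\zeta)$ lies in the upper half plane. As $\zeta\to u$, this tends to $i\pi+\log(-1-G(u))$. By Stone's formula, $\tilde\Xi_w(u)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{fluid}}

Part (i) is the norm bound for \eqref{cov}. For (ii), write $f=\int F_w(|z-w|^2)\,d^2w$ as in Lemma \ref{bumps}. Here $w$ ranges over a compact set that can be chosen independent of $\delta$. By \eqref{rad} and Lemma \ref{pauli},
\[
T(f)\le N\int d^2w\int_0^\infty\max(F_w,0)\,du+C_\delta\le\frac N\pi\Big(\int\max(f,0)\,d^2z+C\delta\Big)+C_\delta .
\]
Divide by $N$, let $N\to\infty$, and then let $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{main}}

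\paragraph{Step 1: normal form.}
Action-angle coordinates give an area-preserving map from a neighborhood of the unit circle to a neighborhood of $\partial\Omega$. It sends $e^{i\theta}$ to $\gamma(\theta)$, and concentric circles to level curves of $V_{\rm eff}$. After shrinking the neighborhood, extend this map to a compactly supported diffeomorphism of the plane. Since $\Omega$ and $\D$ have equal area, Moser's argument makes the extension area-preserving without changing it near the circle. Write it as $\phi_1$ for a flow, and put $U=U_1$.

Near the unit circle, $V_{\rm eff}\circ\phi_1$ is a function of $u=|z|^2$, with derivative $\omega$ at $u=1$. For small $\epsilon>0$ put
\[
f=V_{\rm eff}\circ\phi_1-E_F-\epsilon(|z|^2-1).
\]
Then $f/(|z|^2-1)$ is bounded below by a positive constant. Choose $0<\eta<1/4$ and $R>2$ such that $f$ is radial for $\big||z|-1\big|\le3\eta$ and for $|z|\ge R$. Let
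\[
\mathsf B=\{w:\ |w|\le R+1,\ \big||w|-1\big|\ge2\eta\}.
\]
Apply Lemma \ref{bumps} to $f$ with $\delta<\min(\eta/2,\delta_0)$. Take $\delta$ so small that $F_w$ has the sign of $|w|-1$ on $[0,\infty)$ whenever $\big||w|-1\big|\ge\eta/2$.

For $w\notin\mathsf B$, the function $F_w$ depends only on $|w|$. So the integral over these $w$ is radial, and
\[
f=F_*(|z|^2)+\int_{\mathsf B}F_w(|z-w|^2)\,d^2w .
\]
The function $F_*$ vanishes near $u=0$ and is affine for large $u$. For $\big||z|-1\big|\le\eta$ we have $F_*(|z|^2)=f(z)$. For other $z$, it is an integral of terms with the sign of $|z|-1$. Hence $F_*(u)$ has the sign of $u-1$, and $F_*'(1)=\omega-\epsilon$.

\paragraph{Step 2: positivity.}
Put $D_\xi=U^*T(\chi_\xi)U-\frac N\pi\int_\Omega\chi_\xi$. Completing the square in \eqref{HN} replaces $V$ by $V_{\rm eff}$. Apply Proposition \ref{trace}, and use the exact identities of Lemma \ref{second}(a) for the affine part of $F_*$. Up to an additive real constant, $U^*H_NU$ equals
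\begin{equation}\label{decomp}
\tilde H_N=\epsilon\cL+\mathcal E(F_*)+\int_{\mathsf B}\mathcal E_w(F_w)\,d^2w+\frac12\int D_\xi^*D_\xi\,d\hat W(\xi)+R_N .
\end{equation}
Here $R_N$ consists of $U^*J(\mathcal A)U$ and the parts $R'$ of the negligible terms. It is symmetric and obeys the energy bound. Its matrix elements converge to those of $J[\mathcal A\circ\gamma]$ plus an operator $c'+\sum c_m\alpha_m$.

The first four terms of \eqref{decomp} are nonnegative. Therefore
\begin{equation}\label{coercive}
\tilde H_N\ge\frac\epsilon2\,\cL-C\qquad\text{on all of }\cH_N .
\end{equation}

\paragraph{Step 3: convergence.}
By Lemma \ref{second} and Proposition \ref{dens}, the forms $\tilde H_N$ converge on finite energy vectors to
\[
\tilde H=H_\partial+\alpha[\varphi]+\text{const}
\]
for some real $\varphi$ of mean zero. The energy bound implies $\varphi\in H^{1/2}$. Thus $\tilde H$ is a closed form on the domain of $L_0^{1/2}$, and finite energy vectors are a form core.

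Let $\psi_N\in\cH_N$ be unit vectors with $\langle\psi_N,\tilde H_N\psi_N\rangle$ bounded. By \eqref{coercive}, $\cL^{1/2}\psi_N$ is bounded, so a subsequence of $\psi_N$ converges in norm to some $\psi$. We claim that along it
\begin{equation}\label{lsc}
\liminf\,\langle\psi_N,\tilde H_N\psi_N\rangle\ge\langle\psi,\tilde H\psi\rangle .
\end{equation}
We check this term by term.
\begin{itemize}
\item The first two terms of \eqref{decomp} are nonnegative and converge on each level, with sum $\omega L_0$. Fatou's lemma applies.
\item The third term is nonnegative and contributes zero to $\tilde H$.
\item In the fourth term, $D_\xi\psi_N$ is bounded. It converges weakly to the limit operator applied to $\psi$, because $D_\xi^*=D_{-\xi}$ converges. Fatou's lemma applies again.
\item Cutting off $\psi_N$ at level $E$ changes $\langle\psi_N,R_N\psi_N\rangle$ by $O(E^{-1/2})$, uniformly in $N$. So this term converges.
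\end{itemize}

Convergence on a form core, compactness and \eqref{lsc} give, by the min-max principle, convergence of each eigenvalue. They also give norm convergence of the spectral projections onto bounded intervals whose endpoints avoid the spectrum of $\tilde H$. By \eqref{coercive}, the $j$-th eigenvalue of $\tilde H_N$ is at least the $j$-th eigenvalue of $\frac\epsilon2L_0-C$. Since $e^{-\beta\epsilon L_0/2}$ is trace class, $e^{-\beta\tilde H_N}\to e^{-\beta\tilde H}$ in trace norm.

\paragraph{Step 4: removing the linear term.}
For real $\varphi_1\in H^{1/2}$ of mean zero, there is a Weyl operator $\mathcal W$ on the bosonic Fock space such that
\[
\mathcal W\alpha[h]\mathcal W^*=\alpha[h]+\oint h\varphi_1\frac{d\theta}{2\pi},\qquad \mathcal WL_0\mathcal W^*=L_0+\nu^{-1}\alpha[\varphi_1]+\text{const}.
\]
Let $\mathsf W$ be the integral operator with kernel $W(\gamma(\theta)-\gamma(\theta'))$ and measure $d\theta'/2\pi$, compressed to functions of mean zero. Conjugation by $\mathcal W$ adds $\alpha[(\omega\nu^{-1}+\mathsf W)\varphi_1]$ and a constant to $H_\partial$. Since $\mathsf W$ is nonnegative and smoothing, we can solve $(\omega\nu^{-1}+\mathsf W)\varphi_1=-\varphi$ in $H^{1/2}$. Then $\mathcal W\tilde H\mathcal W^*=H_\partial+\text{const}$. This proves (i), with $\mathcal I_N=\mathcal WU^*$.

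Finite energy vectors form a core for the smeared currents \cite{GW}. So Proposition \ref{dens} implies strong convergence of the exponentials. Conjugation by $\mathcal W$ only changes the constant $b_0(f)$, and (ii) follows. \qed

\section{Summary and outlook}

We have shown that the WZW edge of the matrix model does not depend on the solvability of the harmonic trap. The potential enters the edge Hamiltonian only through the boundary curve and the drift along it. The mechanism is the decomposition \eqref{decomp}, in which the exclusion principle makes every bulk term nonnegative.

The theorem has limits. It concerns the matrix model, with Weyl ordering and with potentials that vary on the scale of the droplet. It does not treat microscopic disorder or the Coulomb Hamiltonian of electrons. It also requires a simply connected droplet. For a droplet with holes, Chern-Simons theory predicts a sum of products of integrable modules, one for each boundary component, with conformal blocks as multiplicity spaces. Theorem \ref{fluid} holds for all states and so applies to such droplets. The missing ingredient is an analogue of Lemma \ref{model}.

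\appendix
\section{Two matrix identities}

\begin{lemma}\label{matrix}
\begin{enumerate}
\item[(a)] With $\sigma=2\im(\bar\xi\xi')$, the element
\[
\sigma\Big(\int_0^1e^{i\rho X_{\xi'}}e^{iX_\xi}e^{i(1-\rho)X_{\xi'}}d\rho-e^{iX_{\xi+\xi'}}\Big)
\]
is null, with bounds polynomial in $|\xi|,|\xi'|$.
\item[(b)] Let $\Sigma_t=SS^*+t\Gamma$ for $0\le t\le1$, and let $F\in C_c^\infty(\mathbb R)$. Then $F(\Sigma_t)\in\mathfrak F$, and $\int_0^1F(\Sigma_t)dt-\Op(F(|z|^2))$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove identities, independent of the matrix size, for an arbitrary finite complex matrix $S$. They extend to our operator $S$ as follows. Fix $N$, and compress $S$ to the levels of $\cK$ up to $n$. The bounds on words stated after \eqref{duh} hold uniformly in $n$. Words in the compressions converge strongly, because finite energy vectors are a core for each $\sD$. By the uniform bounds, they converge on finite energy vectors in the graph norm of every power of $\cL$. So the identities pass to the limit.

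For a function $\mathsf P$ of finite matrices, define its cyclic derivatives by
\[
\frac d{dt}\Big|_{t=0}\Tr\mathsf P(S+tE)=\Tr(E\,\mathscr D\mathsf P)+\Tr(E^*\bar{\mathscr D}\mathsf P).
\]
Then $\mathscr D\Op(h)=\Op(\partial h)$. Let $\mathscr J$ be the space of admissible integrals of terms $A\Gamma B$.

\emph{Claim: the cyclic derivatives of an element of $\mathscr J$ are null.} Its trace has the form $\Tr(\Gamma G)$ with $G\in\mathfrak F$. Varying $S$ alone, write $\delta G=\int G^{(1)}(\delta S)G^{(2)}$ as in \eqref{duh}. Then $[S^*,G]=\int G^{(1)}\Gamma G^{(2)}$. The cyclic derivative is therefore
\[
[G,S^*]+\int G^{(2)}\Gamma G^{(1)}=\int\big(G^{(2)}\Gamma G^{(1)}-G^{(1)}\Gamma G^{(2)}\big).
\]
The argument for $\bar{\mathscr D}$ is the same.

(a) Write $X=X_\xi$ and $X'=X_{\xi'}$, so that $[X,X']=i\sigma\Gamma$. We have
\[
\frac d{dt}\,e^{itX'}e^{itX}e^{i(1-t)(X+X')}=ie^{itX'}[X',e^{itX}]e^{i(1-t)(X+X')} .
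\]
Hence $\mathsf P=e^{iX'}e^{iX}-e^{i(X+X')}$ lies in $\mathscr J$. The variation $\delta S=\bar\xi E$, $\delta S^*=-\xi E$ fixes $X$ and changes $X'$ by $i\sigma E$. So the element in (a) equals $(\xi\bar{\mathscr D}-\bar\xi\mathscr D)\mathsf P$, which is null.

(b) The matrix $\Sigma_t=(1-t)SS^*+tS^*S$ is the $(1,1)$ entry of $\sD_t^2$. Here $\sD_t$ is the self-adjoint $3\times3$ block matrix with first row $(0,\sqrt{1-t}\,S,\sqrt t\,S^*)$, the adjoint first column, and zeros elsewhere. Fourier inversion for $x\mapsto F(x^2)$ gives $F(\Sigma_t)\in\mathfrak F$.

Let $\zeta=\eta^2$ be nonreal and range over a bounded set. All bounds below are polynomial in $|\im\zeta|^{-1}$. The resolvent $R_t=(\zeta-\Sigma_t)^{-1}$ is $\eta^{-1}$ times the $(1,1)$ entry of $(\eta-\sD_t)^{-1}$, so it lies in $\mathfrak F$. Put
\[
\sD=\begin{pmatrix}0&S\\S^*&0\end{pmatrix},\qquad \mathsf d=\begin{pmatrix}0&z\\\bar z&0\end{pmatrix},\qquad h=(\eta-\mathsf d)^{-1}=\frac{\eta+\mathsf d}{\zeta-|z|^2}.
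\]
The entries of $h$ lie in $\mathscr C$. Indeed, they are linear combinations of $z/(1+|z|^2)$, its conjugate, and functions all of whose derivatives are square integrable. The Fourier transform of $z/(1+|z|^2)$ is a multiple of a first derivative of the Bessel function $K_0$, and has finite absolute moments of all orders.

If $q$ and $zq$ lie in $\mathscr C$, integration by parts in $\xi$ gives
\[
\Op(zq)=\int d\hat q(\xi)\int_0^1e^{i\rho X_\xi}Se^{i(1-\rho)X_\xi}d\rho .
\]
Moving $S$ to the left shows that $S\Op(q)-\Op(zq)\in\mathscr J$. The same holds for $S^*$ and $\bar z$. Since $\mathsf dh=\eta h-1$, the entries of
\[
(\eta-\sD)^{-1}-\Op(h)=(\eta-\sD)^{-1}\big(\sD\Op(h)-\Op(\mathsf dh)\big)
\]
lie in $\mathscr J$. The $(1,2)$ entry is $R_0S-\Op\big(z/(\zeta-|z|^2)\big)$. Now
\[
\mathscr D(R_0S)=R_0+S^*R_0SR_0=\zeta R_1R_0 .
\]
By the claim, $R_1R_0-\Op\big((\zeta-|z|^2)^{-2}\big)$ is null.

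Next, $\partial_tR_t=R_t\Gamma R_t$ and $R_t=R_0+tR_0\Gamma R_t$. Integrating $\partial_t(tR_tR_0)-R_t^2$ gives
\[
R_1R_0-\int_0^1R_t^2\,dt=\int_0^1t\,\big(R_t\,\Gamma\,(R_tR_0)-(R_tR_0)\,\Gamma\,R_t\big)\,dt ,
\]
which is null. This proves (b) for the function $(\zeta-u)^{-2}$.

Finally, apply the Helffer-Sj\"ostrand formula to a compactly supported function whose derivative equals $F$ on $[0,\infty)$. It writes $F$ on that half line as a superposition of the functions $(\zeta-u)^{-2}$. The density has compact support and vanishes to infinite order on the real axis, so the resulting integral is admissible.
\end{proof}

\section{Decomposition into radial bumps}

The next lemma is in the spirit of the decomposition of Fefferman and de la Llave \cite{FL}. Fix a function $\rho\in C_c^\infty(\mathbb R)$ that is nonincreasing on $[0,\infty)$, vanishes on $[1,\infty)$ and satisfies $\pi\int_0^\infty\rho=1$. Put $\rho_\delta(u)=\delta^{-2}\rho(u/\delta^2)$.

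\begin{lemma}\label{bumps}
Let $f$ be real, and equal to an affine function of $|z|^2$ plus an element of $C_c^\infty(\C)$. For $0<\delta\le1$ there is a smooth family $F_w\in C_c^\infty(\mathbb R)$ such that
\[
f(z)=\int F_w(|z-w|^2)\,d^2w,\qquad |F_w(u)-f(w)\rho_\delta(u)|\le C\delta\,\rho_\delta(u)\quad(u\ge0).
\]
The constant $C$ is independent of $\delta$ and $w$. The construction is linear in $f$ and covariant under rotations, and $F_w$ depends only on $f$ within distance $2\delta$ of $w$.
\end{lemma}

\begin{proof}
Put $\delta_j=2^{-j}\delta$, $f_0=f$ and $f_{j+1}=f_j-\rho_{\delta_j}(|\cdot|^2)*f_j$. Define
\[
F_w=\sum_{j\ge0}f_j(w)\,\rho_{\delta_j}.
\]
The quadratic part of $f$ contributes a constant $O(\delta^2)$ to $f_1$, and nothing to later terms. For the compactly supported part, step $j$ multiplies the Fourier transform by a factor of modulus at most $\min(2,2\delta_j|\xi|)$. Use the second bound for the last $n+1$ factors, or for all factors if there are fewer. This gives
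\[
\|f_j\|_\infty\le C_n\,\delta\,2^{-nj}\qquad\text{for all }j\ge1\text{ and all }n,
\]
and likewise for the derivatives of $f_j$.

So the series converges smoothly, and the integral formula follows by telescoping. The inequality follows from $\rho_{\delta_j}\le4^j\rho_\delta$ on $[0,\infty)$. Locality holds because $\sum\delta_j=2\delta$.
\end{proof}

\end{document}
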